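\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\title{Books versus triangles by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mantel's theorem says that an $n$-vertex graph with at least $\lfloor n^2/4\rfloor$ edges contains a triangle unless it is the balanced complete bipartite graph. Conlon, Fox and Sudakov conjectured that if no edge lies in more than $b$ triangles, where $n/6\le b<n/4$, then one can replace `a triangle' by `$b^2(n-4b)$ triangles', and that a blow-up of the $3$-prism is the only extremal graph. Their main theorem confirms this for $0.2495n\le b<n/4$. We give a short, self-contained proof of that theorem, in which a single double count replaces their extremal choices and graph modifications. We also give a short proof of their result for $b=n/6$, by showing that the conjecture holds for every $b$ when the minimum degree is at least $n/2$.
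\end{abstract}

\section{Introduction}

By Mantel's theorem~\cite{Man}, the only triangle-free graph with $n$ vertices and at least $\lfloor n^2/4\rfloor$ edges is the balanced complete bipartite graph. One further edge forces much more than one triangle. Rademacher (see~\cite{Er62}) showed that it forces $\lfloor n/2\rfloor$ triangles. Settling a conjecture of Erd\H{o}s, Edwards (unpublished) and Khad\v{z}iivanov and Nikiforov~\cite{KN79} showed that it also forces an edge lying in at least $n/6$ triangles. The largest number of triangles on one edge of a graph is called its \emph{book number}.

Mubayi~\cite{Mubayi} showed that these two bounds cannot be approached at the same time. In particular, if the book number of such a graph is at most $\beta n$ for a fixed $\beta<1/4$, then the number of triangles is cubic in $n$. He asked how the constant depends on $\beta$.

Conlon, Fox and Sudakov~\cite{CFS} proposed an exact answer, based on a construction close to one they attribute to Mubayi. Throughout, $b$ and $n$ are positive integers with $n/6\le b<n/4$. Take disjoint sets $U_1,U_2,V_1,V_2$ of size $b$ and $U_3,V_3$ of sizes $\lfloor (n-4b)/2\rfloor$ and $\lceil (n-4b)/2\rceil$. Join $U_i$ to $U_j$ and $V_i$ to $V_j$ completely whenever $i\ne j$, and join each $U_i$ completely to $V_i$. This blow-up of the $3$-prism is denoted by $S_{b,n}$. It has $\lfloor n^2/4\rfloor$ edges, book number $b$ and exactly $b^2(n-4b)$ triangles.

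\begin{conj}[Conlon--Fox--Sudakov]\label{conj}
Let $n/6\le b<n/4$. Suppose that $G$ has $n$ vertices, at least $\lfloor n^2/4\rfloor$ edges and book number at most $b$, and that $G$ is not the balanced complete bipartite graph. Then $G$ has at least $b^2(n-4b)$ triangles, and $S_{b,n}$ is the only such graph with exactly this many.
\end{conj}

Our purpose is to give a short proof of the main theorem of~\cite{CFS}.

\begin{thm}\label{quarter}
Conjecture~\ref{conj} holds whenever $0.2495n\le b<n/4$.
\end{thm}

The proof in~\cite{CFS} is written for graphs with at least $n^2/4$ edges, with a remark that it adapts to $\lfloor n^2/4\rfloor$. Ours covers $\lfloor n^2/4\rfloor$ directly.

We keep the starting point of~\cite{CFS}, which is to split the graph into two independent sets and a small remainder, and we recognize $S_{b,n}$ at the end in much the same way. The difference lies in the main body of the argument. There, one works with a graph having as few triangles as possible and, in the course of eleven claims, modifies it twice while tracking triangle counts and an average book size. Here the graph is never modified. We prove one estimate for each vertex of the remainder and add these estimates up.

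The conjecture was also proved in~\cite{CFS} for $b=n/6$, and Chen, Ma and Wang~\cite{CMW} have since used a stability argument to extend this to $n/6\le b\le(1/6+\varepsilon)n$ for some absolute constant $\varepsilon>0$. We obtain the case $b=n/6$ from a statement that is valid over the whole range.

\begin{thm}\label{sixth}
Conjecture~\ref{conj} holds for every $b$ if $G$ has minimum degree at least $n/2$. When $b=n/6$, it holds without this assumption.
\end{thm}

\vspace{3mm}

{\bf Notation.} We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, and $d(u,v)$ for the number of common neighbors of $u$ and $v$. For a vertex set $X$, we put $d_X(v)=|N(v)\cap X|$ and let $e(X)$ be the number of edges inside $X$. For disjoint $X$ and $Y$, the number of edges between them is $e(X,Y)$. A \emph{cut} is a partition $V(G)=X\cup Y$, and its \emph{size} is $e(X,Y)$.

\section{Proof of Theorem~\ref{quarter}}

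We first need a large cut. The following lemma is Lemma~2.1 of~\cite{CFS}, which extends an argument of Erd\H{o}s, Faudree, Pach and Spencer~\cite{EFPS}. We include its short proof.

\begin{lem}\label{cut}
A graph with $n$ vertices, $m$ edges and $t$ triangles has a cut of size at least
\[
\frac1n\Big(\sum_u d(u)^2-6t\Big)\ge\frac{4m^2}{n^2}-\frac{6t}{n}.
\]
\end{lem}

\begin{proof}
The cut formed by $N(v)$ and its complement has size $\sum_{u\in N(v)}d(u)-2e(N(v))$. Averaging over $v$ gives the left-hand side, and the inequality is Cauchy--Schwarz.
\end{proof}

The next lemma is a variant of Lemma~2.2 of~\cite{CFS}. By using a maximum cut, we also get a degree bound for the leftover vertices.

\begin{lem}\label{partition}
Let $0.2495n\le b<n/4$, and let $G$ have $n$ vertices, at least $\lfloor n^2/4\rfloor$ edges, book number at most $b$ and at most $b^2(n-4b)$ triangles. Then there is a partition $V(G)=A\cup B\cup C$ such that $A$ and $B$ are independent and
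\begin{equation}\label{degree}
d_A(v),\,d_B(v)\le 2b-3|C|\qquad\text{for all }v\in C.
\end{equation}
\end{lem}

\begin{proof}
Since $1\le n-4b\le n/500$, we have $n\ge500$, and $G$ has at most $n^3/8000$ triangles. Let $X\cup Y$ be a cut of maximum size. By Lemma~\ref{cut},
\[
e(X,Y)\ge\frac{n^2}{4}-\frac12-\frac{6n^2}{8000}\ge\frac{n^2}{4}-\frac{n^2}{1000}.
\]
As $e(X,Y)\le|X||Y|\le n^2/4$, both $|X|$ and $|Y|$ are within $n/30$ of $n/2$, and at most $n^2/1000$ pairs in $X\times Y$ are nonadjacent.

Let $C$ be the set of vertices with at most $2n/5$ neighbors across the cut, and put $A=X\setminus C$ and $B=Y\setminus C$. Any two vertices of $A$ have more than $4n/5-8n/15>b$ common neighbors, so $A$ is independent, and likewise so is $B$. Each vertex of $C$ has at least $7n/15-2n/5=n/15$ nonneighbors across the cut, so $|C|\,n/15\le 2n^2/1000$, that is, $|C|\le0.03n$. Finally, in a maximum cut no vertex has more neighbors on its own side than on the other. Hence every $v\in C$ satisfies $d_A(v),d_B(v)\le0.4n\le2b-3|C|$.
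\end{proof}

Before giving the rest of the proof, we describe the idea. In $S_{b,n}$, with $C=U_3\cup V_3$, each vertex of $C$ has $2b$ neighbors outside $C$ and lies in $b^2$ triangles. In general, we measure the shortfall of a vertex $v\in C$ by a number $x_v$, which also carries an equal share of the edges missing between $A$ and $B$. Since $G$ has many edges, a large total shortfall forces many edges inside $C$. Since books are small, these edges extend to many induced paths of length two with one vertex outside $C$. But there cannot be many such paths, because those starting at a given vertex correspond to the edges of a cut of $C$. So the total shortfall is small, and this gives enough triangles.

\vspace{3mm}

{\it Proof of Theorem~\ref{quarter}.} Let $G$ be as in Conjecture~\ref{conj} and suppose that it has $t\le b^2(n-4b)$ triangles. We must show that $G$ is $S_{b,n}$. Take $A,B,C$ from Lemma~\ref{partition} and put
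\[
H=A\cup B,\qquad h=|H|,\qquad k=|C|,\qquad K=\lfloor k^2/4\rfloor,\qquad g=4b-h.
\]
If $C$ were empty, $G$ would be bipartite with at least $\lfloor n^2/4\rfloor$ edges, and hence balanced complete bipartite. So $k\ge1$, and \eqref{degree} then gives $k\le b$.

Define $\eta\ge0$ by $e(A,B)=\lfloor h^2/4\rfloor-2k\eta$. Then at most $2k\eta$ pairs in $A\times B$ are nonadjacent. For $v\in C$, put
\[
x_v=2b+2\eta-d_H(v),\qquad\text{and let}\qquad s=\sum_{v\in C}x_v.
\]
Let $t_v$ be the number of triangles formed by $v$ and two vertices of $H$. Let $y_v$ be the number of pairs $(u,w)\in H\times C$ such that $uv$ and $vw$ are edges but $uw$ is not.

\medskip

{\bf Claim 1:} $e(C)\ge K+s-kg/2$.

{\bf Proof:} By the definitions, $G$ has exactly $\lfloor h^2/4\rfloor+2bk-s+e(C)$ edges. This is at least $\lfloor n^2/4\rfloor\ge\lfloor h^2/4\rfloor+K+hk/2$. (The last inequality is clear for even $n$. For odd $n$, exactly one of $h$ and $k$ is odd, and it is an equality.) \qed

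\medskip

{\bf Claim 2:} $\sum_{v\in C}y_v\le hK$.

{\bf Proof:} A fixed $u\in H$ contributes $e(C\cap N(u),C\setminus N(u))\le K$ to the sum. \qed

\medskip

{\bf Claim 3:} Every $v\in C$ satisfies
\[
x_v\ge0,\qquad t_v\ge b^2(1-x_v/k),\qquad y_v\ge2b\,(d_C(v)-x_v),
\]
and the last inequality is strict unless $x_v=0$.

{\bf Proof:} If $x_v\ge k$, all of this is trivial, since $d_C(v)<k$. So suppose that $x_v<k$. Let $P,Q,R$ be the sets of neighbors of $v$ in $A,B,C$, respectively, and write
\[
|P|=p=b+\eta-\alpha,\qquad |Q|=q=b+\eta-\beta,
\]
so that $x_v=\alpha+\beta$. We have $p+q\ge2b-x_v>2b-k$, so \eqref{degree} gives $p,q>2k$. Therefore
\begin{equation}\label{tv}
t_v=e(P,Q)\ge pq-2k\eta\ge p(q-\eta)=p(b-\beta).
\end{equation}
Each of the $p$ edges from $v$ to $P$ lies in at most $b$ triangles, so $e(P,Q)+e(P,R)\le pb$. Together with \eqref{tv} and its symmetric counterpart, this gives
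\begin{equation}\label{PR}
e(P,R)\le p\beta,\qquad e(Q,R)\le q\alpha.
\end{equation}
In particular, $\alpha,\beta\ge0$, so $x_v\ge0$. As $\beta\le x_v<k\le b$, we also get from \eqref{tv} that
\[
t_v\ge(b-\alpha)(b-\beta)\ge b^2-bx_v\ge b^2(1-x_v/k).
\]
Finally, by \eqref{PR}, \eqref{degree} and $|R|\le k$,
\begin{align*}
y_v=(p+q)|R|-e(P\cup Q,R)&\ge(2b-x_v)|R|-(2b-3k)x_v\\
&\ge2b(|R|-x_v)+2kx_v. \tag*{\qed}
\end{align*}

We now add up. By Claims 2, 3 and 1, in that order,
\begin{equation}\label{sum}
hK\ge\sum_{v\in C}y_v\ge4b\,e(C)-2bs\ge4bK+2bs-2bkg.
\end{equation}
This rearranges to $2bs\le g(2bk-K)$. Since $s\ge0$ and $0<2bk-K\le2bk$, it follows that $g\ge0$ and $s\le kg$. Hence, by Claim 3,
\[
t\ge\sum_{v\in C}t_v\ge b^2(k-s/k)\ge b^2(k-g)=b^2(n-4b).
\]

This is the required bound, and by our assumption on $t$ it holds with equality. So $s=kg$, which forces equality throughout \eqref{sum}. By Claim 3, every $x_v$ is zero. Thus $s=g=0$, so $h=4b$ and $t=kb^2$. Moreover, $\alpha=\beta=0$ for every $v\in C$, so \eqref{tv} gives $t\ge kb(b+\eta)$, and therefore $\eta=0$. It follows that $|A|=|B|=2b$, that $A$ is complete to $B$, and that each vertex of $C$ has exactly $b$ neighbors in each of $A$ and $B$.

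By \eqref{PR}, adjacent vertices of $C$ have disjoint, and hence complementary, neighborhoods in $H$. So for any fixed $u\in H$, each edge inside $C$ has exactly one end in $N(u)$. Since $e(C)\ge K$ by Claim 1, $C$ induces a balanced complete bipartite graph, say with parts $U_3$ and $V_3$, where $|U_3|\le|V_3|$. All vertices of $V_3$ then have the same neighborhood $V_1\cup V_2$ in $H$, where $V_1\subset A$ and $V_2\subset B$, and all vertices of $U_3$ have the complementary one. With $U_1=B\setminus V_2$ and $U_2=A\setminus V_1$, this is exactly $S_{b,n}$. \qed

\section{Proof of Theorem~\ref{sixth}}

Let $G$ be as in Conjecture~\ref{conj}, with $m$ edges and $t$ triangles, and suppose first that its minimum degree is at least $n/2$. Put $c=n/2-2b$, so that $0<c\le b$. Call an edge \emph{bare} if it lies in no triangle. The two ends of a bare edge have disjoint neighborhoods of size at least $n/2$, so these neighborhoods are complementary.

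\medskip

{\bf Claim A:} At most $t(b+2c)/(bc)$ edges are not bare.

{\bf Proof:} Let $d_1,d_2,d_3\le b$ be the numbers of triangles on the three edges of a given triangle. Inclusion--exclusion, applied to the neighborhoods of its vertices, gives $d_1+d_2+d_3\ge3n/2-n=2b+c$. So $c\le d_i\le b$, which implies $1/d_i\le(b+c-d_i)/(bc)$. Hence $1/d_1+1/d_2+1/d_3\le(b+2c)/(bc)$. Summing the left-hand side over all triangles counts each edge that is not bare exactly once. \qed

\medskip

{\bf Claim B:} At most $2b^2+c^2$ edges are bare, with equality only if $G$ is $S_{b,n}$.

{\bf Proof:} By Mantel's theorem, $G$ contains a triangle $z_1z_2z_3$. Partition the vertices of $G$ into eight classes according to which of $z_1,z_2,z_3$ they are adjacent to. For $i\ne j$, at most $b$ vertices are adjacent to both $z_i$ and $z_j$, and $n-d(z_i)-d(z_j)+d(z_i,z_j)\le b$ are adjacent to neither. So every class has size at most $b$.

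The classes fall into four pairs with opposite adjacency patterns, and each bare edge joins the two classes of a pair. If $a_1,\dots,a_4$ are the average class sizes in the four pairs, there are therefore at most $\sum a_i^2$ bare edges. Here $0\le a_i\le b$ and $\sum a_i=2b+c$. By strict convexity, $\sum a_i^2\le2b^2+c^2$, with equality only if the $a_i$ are $b,b,c,0$ in some order.

Suppose that there are exactly $2b^2+c^2$ bare edges. Then opposite classes have the same size and are completely joined by bare edges. So vertices in opposite classes have complementary neighborhoods, and vertices in the same class have the same neighborhood. Let $U_i$ be the class of $z_i$ and $V_i$ the opposite class. These are the six nonempty classes, and $N(z_i)=V_i\cup\bigcup_{j\ne i}U_j$. This determines all neighborhoods and shows that $G$ is $S_{b,n}$. \qed

\medskip

Since $m\ge n^2/4=(2b+c)^2$, the two claims give
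\[
\frac{t(b+2c)}{bc}\ge(2b+c)^2-2b^2-c^2=2b(b+2c).
\]
That is, $t\ge2b^2c=b^2(n-4b)$, with equality only for $S_{b,n}$.

Now let $b=n/6$, so that $n$ is even and $m\ge n^2/4$. It is enough to show that $G$ is $n/2$-regular. In~\cite{CFS} this is deduced from an inequality of Bollob\'as and Nikiforov~\cite{BN05}, which builds on~\cite{KN79}. The case we need also follows from Lemma~\ref{cut}. Every triangle has an edge inside one side of any given cut, so every cut has size at most $m-t/b=m-6t/n$. Hence $\sum_u d(u)^2\le nm$. On the other hand, $\sum_u d(u)^2\ge4m^2/n\ge nm$. Equality holds throughout, so $G$ is regular and $m=n^2/4$, as required. \qed

\section{Concluding remarks}

The assumption $b\ge0.2495n$ was used only in Lemma~\ref{partition}. The remainder of Section 2 proves Conjecture~\ref{conj} for every graph that has a partition into two independent sets and a set $C$ satisfying \eqref{degree}. The graph $S_{b,n}$ has such a partition whenever $b\ge3n/13$, so there may be room to widen the range by improving that lemma alone.

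To our knowledge, the conjecture remains open between the range of Chen, Ma and Wang~\cite{CMW} and that of Theorem~\ref{quarter}. By Theorem~\ref{sixth}, any counterexample must have a vertex of degree less than $n/2$.

\end{document}
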